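# The balanced asynchronous state of binary networks in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitatory and inhibitory threshold units are connected by a directed Erdős–Rényi graph with in-degree of order $K$ and weights of order $K^{-1/2}$, and are driven by an external population. Van Vreeswijk and Sompolinsky predicted that such a network settles in a balanced state, with Gaussian inputs and an explicit distribution of rates. Renart et al. predicted that on a dense graph the mean covariance between units is of order $1/N$, with an explicit constant. We prove these predictions for the stationary laws of the finite network, under a balance condition and the absence of periodic orbits for an explicit planar system. The degree $K$ may diverge at any speed. The proof applies the stationarity identity to functions of the population averages, and uses a counting argument to exclude stationary states that are adapted to the graph.

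## 1. Introduction

We study $3N$ binary units, divided into an excitatory, an inhibitory and an external population $\mathcal P_E,\mathcal P_I,\mathcal P_0$, each of size $N$. The units of the first two populations are called *recurrent*. A recurrent unit $i$ receives a connection from $j$ if $\theta_{ij}=1$, where the $\theta_{ij}$ are independent $\mathrm{Ber}(p)$ variables and $p=K/N$. In the state $x\in\{0,1\}^{3N}$, the input to $i\in\mathcal P_k$ is
$$
h_i(x)=\frac1{\sqrt K}\sum_{l\in\{E,I,0\}}w_{kl}\sum_{j\in\mathcal P_l}\theta_{ij}x_j-b_k .
$$
Units are updated at independent Poisson times. A recurrent unit then takes the value $\mathbf 1\{h_i>0\}$, and an external unit takes a fresh $\mathrm{Ber}(\mu)$ value.

Let $\bar x_l$ be the mean of $x$ over $\mathcal P_l$. The input splits as
$$
h_i(x)=u_k(x)+(Gx)_i,\qquad u_k(x)=\sqrt K\sum_l w_{kl}\bar x_l-b_k,\qquad G_{ij}=\frac{w_{kl}(\theta_{ij}-p)}{\sqrt K}, \tag{1}
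$$
for $i\in\mathcal P_k$ and $j\in\mathcal P_l$. The first term is a feedback with diverging gain. The second is a frozen disorder of order one.

**Problem formulation.** Draw the graph and let the network reach a stationary law. When $N$ is large, do excitation and inhibition cancel in $u_k$? What are the rates of the units, and how large are their covariances?

### 1.1 Application motivation

The balanced state of van Vreeswijk and Sompolinsky (1996, 1998) is the standard explanation for the irregular firing of cortical neurons. Renart et al. (2010) used the dense version of this network to explain why neurons that share a large part of their inputs can be almost uncorrelated. Both theories describe a network that has been running for a long time, so the stationary law is their natural object.

### 1.2 Related literature

The original mean-field analysis treats the inputs to a unit as independent. For very dilute graphs and bounded times, this is supported by the tree argument of Derrida, Gardner and Zippelius (1987). Farkhooi and Stannat (2017) develop a related theory for the mean activity. The covariance formulas were obtained by linearizing the equations of Ginzburg and Sompolinsky (1994); see Renart et al. (2010) and Helias, Tetzlaff and Diesmann (2014). These derivations are not proofs.

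Limit theorems for asymmetric random couplings were proved by Ben Arous and Guionnet (1995), Moynot and Samuelides (2002), and Dembo, Lubetzky and Zeitouni (2021). They concern a fixed time horizon, an initial state independent of the couplings, and a bounded mean feedback. See Touboul (2026) for recent work on universality. A diverging feedback is studied by MacLaurin and Vilanova (2024) and by Quiñinao and Touboul (2025), for other neuron models and, as far as we know, without frozen disorder of order one. We know of no earlier theorem on the stationary law when both terms of (1) are present.

Chevallier and Ost (2024) study excitatory and inhibitory chains on the same kind of graph, with weak weights of order $1/N$. They show that the stationary covariance matrix solves a Stein equation. They then extract its mean entry, of order $1/N$, by examining the equation along an almost constant direction. The stationary law itself is never computed.

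### 1.3 Our contributions

#### 1.3.1 Structural results

We show that $u$ stays of order one under every stationary law (Theorem 2.1). In a dense network, this already bounds the mean covariances by $C/N$. We then show that the inputs $(Gx)_i$ are asymptotically Gaussian (Theorem 2.2).

#### 1.3.2 Rates and covariances

We identify the limit of $u$ and the distribution of rates (Theorem 2.3). The covariance formulas of Renart et al. follow (Corollary 2.4).

#### 1.3.3 Proof strategy of the key steps

Let $\mathcal L$ be the generator, $r_i$ the update rate of $i$, and $f_i=\mathbf 1\{h_i>0\}$. For distinct recurrent units, the stationarity identity $E\,\mathcal L(x_ix_j)=0$ reads
$$
(r_i+r_j)\operatorname{Cov}(x_i,x_j)=r_i\operatorname{Cov}(f_i,x_j)+r_j\operatorname{Cov}(x_i,f_j).
$$
This is the continuous-time counterpart of the Stein equation of Chevallier and Ost. It is not closed. By (1), the input has a dominant part along the population averages. We therefore apply the stationarity identity to functions of $u$. This gives Theorem 2.1, and it reduces the problem to a planar system once the inputs are known to be Gaussian.

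The difficulty is that a stationary state depends on the graph, and some states $x$ do make $Gx$ non-Gaussian. A counting argument bounds the departure from Gaussianity by the entropy of the initial state given the future. We then restart the network from a product law that its own future reveals, so that this entropy vanishes.

The count uses the method of types. It is related to the counting of attractors by Gutfreund, Reger and Young (1988) and to the entropy inequalities of Backhausz and Szegedy (2018).

### 1.4 Concluding remarks, extensions and future work

Theorems 2.2 and 2.3 come without rates of convergence. Their proofs use the fluctuations of the external population, so they do not cover the variant with a constant external current. We show that individual covariances vanish in mean square, but not that they have the predicted size $N^{-1/2}$.

### 1.5 Outline of the paper

Section 2 states the results. Section 3 proves balance, Section 4 treats the Gaussian inputs, and Section 5 derives the rates and covariances. Appendix A contains two auxiliary lemmas, and Appendix B contains the counting argument.

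## 2. Model definition, notation and main results

### 2.1 Model definition

The index $k$ ranges over $\{E,I\}$ and the index $l$ over $\{E,I,0\}$, unless stated otherwise. We fix $\mu\in(0,1)$, thresholds $b_k\in\mathbb R$, and weights $w_{kE}>0$, $w_{k0}>0$, $w_{kI}<0$. The update rates are $r_E=r_0=1$ and $r_I=r\ge1$. We assume that $K\to\infty$ and $p\to p_\infty\in[0,1)$.

For each graph, $\pi$ denotes any stationary law of the network. Under $\pi$, the external units are i.i.d. $\mathrm{Ber}(\mu)$.

Let $W=(w_{kk'})_{k,k'\in\{E,I\}}$. When $W$ is invertible, set
$$
(A_E,A_I)^\top=-W^{-1}(w_{E0},w_{I0})^\top,\qquad A_0=1,\qquad m_l=\mu A_l .
$$
Throughout the paper we assume
$$
\det W>0,\qquad m_E,m_I\in(0,1),\qquad w_{IE}+\mu w_{I0}<|w_{II}| . \tag{B}
$$
The first two conditions are the usual balance conditions. The third prevents the inhibitory population from saturating.

### 2.2 Notation

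We write $\Phi$ for the standard normal distribution function and $Z$ for a standard normal variable. Set
$$
\langle y,y'\rangle_l=\frac1N\sum_{j\in\mathcal P_l}y_jy_j',\qquad \sigma_{kl}=(1-p_\infty)w_{kl}^2,\qquad Q_k(y,y')=\sum_l\sigma_{kl}\langle y,y'\rangle_l,
$$
$$
\alpha_k=\sum_l\sigma_{kl}m_l,\qquad u_k^*=\sqrt{\alpha_k}\,\Phi^{-1}(m_k),\qquad F_k(x)=\frac1N\#\{i\in\mathcal P_k:h_i(x)>0\}.
$$
We let $\Sigma_{ij}=\operatorname{Cov}_\pi(x_i,x_j)$, and $\overline\Sigma_{ll'}$ is the mean of $\Sigma_{ij}$ over distinct $i\in\mathcal P_l$ and $j\in\mathcal P_{l'}$. Convergence in probability refers to the joint law of the graph and the network. Entropy and relative entropy are denoted by $\operatorname{Ent}$ and $\operatorname{KL}$. The constants $c,C>0$ do not depend on $N$.

### 2.3 Structural results

**Theorem 2.1.** *Almost surely, for all large $N$, every stationary law satisfies $E_\pi|u(x)|^3\le C$. In particular,*
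$$
E_\pi(\bar x_k-A_k\bar x_0)^2\le C/K\qquad\text{and}\qquad|\overline\Sigma_{ll'}|\le C/K .
$$

The behaviour of $u$ is governed by the planar system
$$
\dot u_k=V_k(u):=\sum_{k'\in\{E,I\}}w_{kk'}r_{k'}\big(\Phi(u_{k'}/\sqrt{\alpha_{k'}})-m_{k'}\big), \tag{2}
$$
whose only equilibrium is $u^*$.

**Theorem 2.2.** *For $x\sim\pi$, the empirical law of $((Gx)_i)_{i\in\mathcal P_k}$ converges in probability to $\mathcal N(0,\alpha_k)$. Every limit law of $u(x)$ is invariant under the flow of (2).*

### 2.4 Rates and covariances

We now add the following condition:
$$
\text{the system (2) has no non-constant periodic orbit.} \tag{S}
$$

**Remark.** At the extreme values of $u_I$ on a periodic orbit we have $V_I=0$. This confines $\Phi(u_I/\sqrt{\alpha_I})$ to the interval with endpoints $\mu w_{I0}/|w_{II}|$ and $(w_{IE}+\mu w_{I0})/|w_{II}|$. Let $z$ be the maximum of $|\Phi^{-1}|$ on this interval, which is finite by (B). If
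$$
r|w_{II}|e^{-z^2/2}/\sqrt{\alpha_I}>w_{EE}/\sqrt{\alpha_E},
$$
then $V$ has negative divergence on the corresponding strip, and (S) holds by Bendixson's criterion. So (S) holds whenever inhibition is fast enough.

**Theorem 2.3.** *Assume (S). There is a unique $q\in[0,m_E]\times[0,m_I]$ such that*
$$
q_k=E\,\Phi\Big(\frac{u_k^*+\sqrt{\beta_k}\,Z}{\sqrt{\alpha_k-\beta_k}}\Big)^2,\qquad \beta_k=\sigma_{kE}q_E+\sigma_{kI}q_I+\sigma_{k0}\mu^2 . \tag{3}
$$
*Moreover, the following hold in probability.*

1. *$E_\pi|u(x)-u^*|^2\to0$.*
2. *The empirical law of the rates $(E_\pi x_i)_{i\in\mathcal P_k}$ converges to the law of $\Phi\big((u_k^*+\sqrt{\beta_k}Z)/\sqrt{\alpha_k-\beta_k}\big)$.*
3. *$N^{-2}\sum_{i,j\in\mathcal P_k}\Sigma_{ij}^2\to0$.*

**Corollary 2.4.** *Assume (S) and $p_\infty>0$, and set $q_0=\mu^2$. In probability,*
$$
N\operatorname{Var}_\pi(\bar x_k-A_k\bar x_0)\to0,\qquad N\,\overline\Sigma_{ll'}\to A_lA_{l'}\,\mu(1-\mu)-\mathbf 1_{\{l=l'\}}(m_l-q_l).
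$$

The first limit says that the recurrent populations track the $N^{-1/2}$ fluctuations of the external one.

## 3. Proof of balance

**Proof of Theorem 2.1.** By Lemma A.1, $\sum_i|(Gx)_i|\le CN$ for all $x$. Hence
$$
F_k\le C/R\ \text{ if }u_k\le-R,\qquad F_k\ge1-C/R\ \text{ if }u_k\ge R. \tag{4}
$$
We have $\mathcal L\bar x_k=r_k(F_k-\bar x_k)$ and $\mathcal L\bar x_0=\mu-\bar x_0$.

Let $\chi$ be a fixed affine function of $u$. Its jumps have size at most $C\sqrt K/N$ and total rate at most $CN$. The identity $E_\pi\mathcal L\chi^4=0$ therefore gives
$$
-E_\pi[\chi^3\mathcal L\chi]\le C(1+E_\pi\chi^2). \tag{5}
$$

**Step 1.** For $\chi=u_I+b_I$,
$$
\mathcal L\chi=-\chi+\sqrt K\,\big[w_{IE}F_E+w_{II}F_I+\mu w_{I0}+(r-1)w_{II}(F_I-\bar x_I)\big].
$$
By (4), the bracket is at least $\mu w_{I0}-C/R$ when $u_I\le-R$. It is at most $w_{IE}+w_{II}+\mu w_{I0}+C/R$ when $u_I\ge R$. Taking $R$ large and using (B), we get $\chi^3\mathcal L\chi\le\sqrt K(C-c|\chi|^3)$. Then (5) yields $E_\pi|u_I|^3\le C$.

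**Step 2.** Let $d=-\det W/w_{II}>0$ and
$$
\chi=u_E+b_E-\frac{w_{EI}}{w_{II}}(u_I+b_I)=-d\sqrt K\,(\bar x_E-A_E\bar x_0).
$$
Then $\mathcal L\chi=-\chi-d\sqrt K(F_E-m_E)$. If $|\chi|\ge C(1+|u_I|)$ with $C$ large, then $u_E$ is large and has the sign of $\chi$. Since $0<m_E<1$, (4) gives
$$
\chi^3\mathcal L\chi\le\sqrt K\big(C(1+|u_I|^3)-c|\chi|^3\big).
$$
By (5) and Step 1, $E_\pi|u_E|^3\le C$.

The remaining bounds follow from
$$
(\bar x_k-A_k\bar x_0)_{k}=K^{-1/2}W^{-1}(u+b) \tag{6}
$$
and from $\operatorname{Var}_\pi\bar x_0\le1/N$. ∎

## 4. Gaussian inputs

We take the networks of different sizes to be independent.

### 4.1 Copies and limits

A *copy* $a$ uses the graph $\theta$ together with its own clocks, its own stationary external population, and its own i.i.d. uniform variables $U_i^a\in[0,1]$. These are independent of $\theta$ and of the other copies. When the clock of $i\in\mathcal P_k$ rings at time $t$, we set
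$$
x_i^a(t)=\mathbf 1\{u_k^a(t)+H_i^a(t-)>0\},\qquad H^a(t)=Gx^a(t).
$$
The initial state is independent of the clocks of the copy. The *drive* $u^a$ is predictable and bounded by $N$, and its oscillation over intervals of length $N^{-2/3}$ tends to $0$ locally uniformly in time.

The network itself is a copy, with $u^a(t)=u(x^a(t-))$. Indeed, almost surely for large $N$, each such interval in $[0,T]$ contains $O(N^{1/3})$ rings, and each ring changes $u$ by $O(N^{-1/2})$.

The *mark* of unit $i$ is $M_i^a=(U_i^a,\Pi_i^a)$, where $\Pi_i^a$ lists the pairs $(t,u_k^a(t))$ at the rings of $i$. Given at most countably many copies, the *site variable* of $i$ collects all $M_i^a$, $x_i^a(t)$ and $H_i^a(t)$ for rational $t\geq 0$. For an external unit it collects only the $x_i^a(t)$. All real coordinates are viewed in $[-\infty,\infty]$.

A *limit* is a subsequence of values of $N$ along which:

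- the empirical law of the site variables in each $\mathcal P_l$ converges to a law $\nu_l$;
- each measure $dt\,\delta_{u_k^a(t)}(du)$ converges to a measure $dt\,\rho^a_{k,t}(du)$.

By compactness, every subsequence contains a limit.

In a limit, we regard $x^a(t)$ as an element of $\bigoplus_lL^2(\nu_l)$ and keep the notation $\langle\cdot,\cdot\rangle_l$ and $Q_k$. States change only at rings, so $x^a(t)$ is defined for all real $t\ge0$ and
$$
\|x^a(t)-x^a(s)\|^2\le C|t-s| . \tag{7}
$$

Let $\Gamma_k$ be the following law for the marks and the fields $H^a$. The $U^a$ are uniform, each $\Pi^a$ is Poisson with intensity $r_k\,dt\,\rho^a_{k,t}(du)$, and $H$ is centred Gaussian with covariance $Q_k(x^a(s),x^b(t))$. All these objects are independent. By (7), $H$ has a continuous version under $\Gamma_k$.

**Proposition 4.1.** *Almost surely, every limit has the following properties.*

**(a)** *The marks have the same law under $\nu_k$ as under $\Gamma_k$. The external components have mean $\mu$, and*
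$$
\langle x^a(s),x^b(t)\rangle_0=\mu^2+\mathbf 1_{\{a=b\}}\mu(1-\mu)e^{-|t-s|}.
$$

**(b)** *Under $\nu_k$, the field $H^a$ is continuous and $x^a(t)=\mathbf 1\{u+H^a(s)>0\}$, where $(s,u)$ is the last point of $\Pi^a$ with $s\le t$. If there is no such point, $x^a(t)=x^a(0)$.*

**(c)** *For every finite set $\mathcal A$ of copies,*
$$
\sum_k\operatorname{KL}\big(\nu_k[M^{\mathcal A},H^{\mathcal A}]\,\big\|\,\Gamma_k[M^{\mathcal A},H^{\mathcal A}]\big)\le\sum_k\operatorname{Ent}_{\nu_k}\big(x^{\mathcal A}(0)\,\big|\,M^{\mathcal A},H^{\mathcal A}\big),
$$
*where brackets denote marginal laws.*

*Moreover, for almost every outcome of $\theta$ and of finitely many copies, this remains true almost surely when further copies are added whose drives and initial states are chosen in view of that outcome.*

The proof is in Appendix B.

Call a limit *regular* if the left side of (c) is bounded over all finite $\mathcal A$. A limit of finitely many copies is always regular. In a regular limit, the law of all marks and fields under $\nu_k$ is absolutely continuous with respect to $\Gamma_k$.

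Let $\mathcal H$ be the closed linear span of the $x^a(t)$. Under $\Gamma_k$, the map $x^a(t)\mapsto H^a(t)$ extends to a linear Gaussian process $(G_kv)_{v\in\mathcal H}$ with covariance $Q_k$. In a regular limit this process is also defined under $\nu_k$. The inequality $E_\nu Y\le\operatorname{KL}(\nu\|\Gamma)+\log E_\Gamma e^Y$, applied to $Y=(G_kv)^2/(4Q_k(v,v))$, gives
$$
\|G_kv\|_{L^2(\nu_k)}\le C\|v\| . \tag{8}
$$

### 4.2 A mean-field equation for weak limits

In a regular limit, we consider sequences $(y^n,H^n,M^n)$ of two types.

- **Type I.** A fixed copy is shifted in time by integers $t_n\to\infty$. Time then runs over $\mathbb R$, the copy being frozen before time $0$, and $M^n$ is the shifted process $\Pi$.
- **Type II.** The copies are distinct and have the same measures $\rho$. On recurrent units, $y^n(0)=\mathbf 1\{U^n<v^\circ\}$ for a fixed $[0,1]$-valued function $v^\circ$ of the site variable.

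By (7) and compactness, we may pass to a subsequence along which the shifted measures $\rho$ converge and, for all $s,t$,
$$
y^n(t)\rightharpoonup v(t)\in\mathcal H,\qquad\langle y^n(s)-v(s),\,y^n(t)-v(t)\rangle_l\to c_l(s,t).
$$
Here $\rightharpoonup$ denotes weak convergence. By (a), $v_0(t)=\mu$ and $c_0(s,t)=\mu(1-\mu)e^{-|t-s|}$. Since $y^n$ is binary, $c_l(t,t)=E_{\nu_l}[v_l(t)(1-v_l(t))]$. We set
$$
\Delta_k(v)=\sum_l\sigma_{kl}E_{\nu_l}[v_l(1-v_l)],
$$
so that $\Delta_k(v(t))\ge\sigma_{k0}\mu(1-\mu)>0$.

**Lemma 4.2.** *Under $\nu_k$, and jointly with the site variable $\omega$, the pair $(M^n,H^n)$ converges in law to $(M,G_kv+\xi)$. Here $M$ is a mark with the limiting measures $\rho$, and $\xi$ is a continuous centred Gaussian process with covariance $\sum_l\sigma_{kl}c_l(s,t)$. The variables $\omega$, $M$ and $\xi$ are independent.*

*Along a further subsequence, the same holds jointly for finitely many sequences built from different copies, with independent marks and jointly Gaussian processes $\xi$.*

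**Proof.** This is the mixing argument of Rényi (1958). Put $\xi^n=G_k(y^n-v)$. By (7), the processes $\xi^n$ are tight under $\Gamma_k$ in the space of continuous paths. Their covariance with any fixed $H^a(t)$ tends to $0$, by weak convergence. The marks $M^n$, on any bounded window, are eventually independent of any fixed finite collection of marks on a bounded time interval.

Hence, for bounded continuous $f$,
$$
E_{\Gamma_k}[Y f(M^n,\xi^n)]\to E_{\Gamma_k}[Y]\;E f(M,\xi)
$$
whenever $Y$ is a bounded continuous function of finitely many such coordinates. These $Y$ are dense in $L^1(\Gamma_k)$, so the convergence holds for all integrable $Y$. To conclude, take for $Y$ the density $d\nu_k/d\Gamma_k$ multiplied by the conditional expectation of a bounded function of $\omega$ given the marks and fields. The joint statement has the same proof. ∎

Since $\xi(s)$ has positive variance, the update rule (b) is almost surely continuous at the limit. Thus $y^n(t)$ converges jointly to a variable $y(t)$ given by the same rule, and $v_k(t)=E[y(t)\mid\omega]$. Conditioning on the last ring, we find for both types and all $t\ge0$ that
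$$
v_k(t)=e^{-r_kt}v_k(0)+\int_0^tr_ke^{-r_k(t-s)}\int\Phi\Big(\frac{u+G_kv(s)}{\sqrt{\Delta_k(v(s))}}\Big)\rho_{k,s}(du)\,ds. \tag{9}
$$
For type I, one first obtains the integral over $(-\infty,t]$ and then splits it at $0$.

By (8) and the lower bound on $\Delta_k$, the inner integral is Lipschitz in $v(s)$. Gronwall's lemma shows that (9) has at most one $[0,1]$-valued solution in $\mathcal H$ with $v_0\equiv\mu$ and given $v(0)$ and $\rho$.

**Lemma 4.3.** *For a sequence of type II, $c_k(s,t)\to0$ uniformly as $t-s\to\infty$.*

**Proof.** Let $\gamma(L)$ be the supremum of the absolute correlation between $\xi(s)$ and $\xi(t)$, over both populations and all $t-s\ge L$. Fix $k$ and put
$$
z(s)=\rho_{k,s}\big(\{u:u+G_kv(s)+\xi(s)>0\}\big),\qquad\lambda_t(ds)=r_ke^{-r_k(t-s)}\mathbf 1_{[0,t]}(s)\,ds .
$$
Given $(\omega,\xi)$, the process $y$ is a Markov chain that is refreshed at rate $r_k\geq1$. Its conditional mean is $e^{-r_kt}v_k(0)+\int z\,d\lambda_t$, and its conditional covariance at times $s<t$ is at most $e^{-(t-s)}$. Therefore
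$$
|c_k(s,t)|\le e^{-(t-s)}+E\iint\big|\operatorname{Cov}(z(s'),z(t')\mid\omega)\big|\,\lambda_s(ds')\,\lambda_t(dt').
$$

Suppose $t-s\ge2L$. The region $t'<t-L$ contributes at most $e^{-L}$, and elsewhere $t'-s'\ge L$. By Gebelein's (1941) inequality, the correlation between functions of two jointly Gaussian variables is at most the absolute correlation of these variables. Also, $z$ takes values in $[0,1]$ and $v\mapsto v(1-v)$ is concave, so
$$
\int\operatorname{Var}(z(s')\mid\omega)\,\lambda_s(ds')\le v_k(s)(1-v_k(s)).
$$
The Cauchy–Schwarz inequality now gives
$$
|c_k(s,t)|\le\gamma(L)\sqrt{c_k(s,s)\,c_k(t,t)}+2e^{-L}. \tag{10}
$$

The recurrent populations account for at most a fraction $\kappa<1$ of the variance $\Delta_k(v(t))$, because the external population contributes $\sigma_{k0}\mu(1-\mu)$. Summing (10) with the weights $\sigma$ and adding the term $c_0$, we get
$$
\gamma(2L)\le\kappa\gamma(L)+Ce^{-L}.
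$$
Since $\gamma$ is non-increasing and bounded, $\gamma(L)\to0$. We conclude by (10). ∎

### 4.3 Restarting from a recurrent path

**Proposition 4.4.** *Consider finitely many copies of the network. Almost surely, the following holds in every limit. Let $(v^a)$ be paths of type I obtained along a common sequence $t_n$. Suppose that each $v^a(0)$ is a weak limit of $v^a(s_j)$ for some $s_j\to\infty$. Then, under $\nu_k$, the process $(G_kv^a(t))_{a,\,t\ge0}$ is centred Gaussian with covariance $Q_k(v^a(s),v^b(t))$.*

**Proof.** *Step 1: new copies.* By Mazur's lemma, $v^a(0)$ is a strong limit of convex combinations of the $x^a(t)$, with $t$ rational. Form the same combinations at finite $N$, with an index that grows slowly with $N$. This gives vectors $v^{a,N}$ whose coordinates converge in law to $v^a(0)$, jointly with the site variable.

For each $a$, add copies $(a,n)$, $n\ge1$. Their recurrent units start from $\mathbf 1\{U_i^{a,n}<v_i^{a,N}\}$. They all use the drive $u^a(t_{n(N)}+\cdot)$, where $n(N)\to\infty$ so slowly that the resulting measures $\rho$ are those of the path $v^a$. Extract a further limit. By the law of large numbers, each $U^{a,n}$ is independent of $v^a(0)$ in this limit, and $x^{a,n}(0)=\mathbf 1\{U^{a,n}<v^a(0)\}$.

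By (b), the new initial states are functions of the marks, the fields and the old initial states. So the right side of (c) is bounded over all finite $\mathcal A$ containing the old copies, and the new limit is regular.

The sequence $(x^{a,n})_n$ is of type II. Its weak limit solves (9) with the same data as $v^a$, and hence equals $v^a$.

*Step 2: the future reveals the initial state.* Fix $a$ and $\eta>0$. By the Banach–Saks theorem and Lemma 4.3, we can select return times $s_1<\dots<s_J$ such that
$$
e^{-s_1}\le\eta,\qquad\Big\|\frac1J\sum_jv^a(s_j)-v^a(0)\Big\|\le\eta,\qquad\frac1{J^2}\sum_{j,j'}c_k(s_j,s_{j'})\le\eta^2 .
$$
Let $\hat v^n=J^{-1}\sum_jx^{a,n}(s_j)$ if the clock has rung before $s_1$, and $\hat v^n=0$ otherwise. By (b), $\hat v^n$ is a function of $(M^{a,n},H^{a,n})$. Moreover,
$$
\limsup_nE_{\nu_k}|\hat v^n-v^a(0)|\le3\eta .
$$
Distinguishing whether or not $|U^{a,n}-v^a(0)|\le\sqrt\eta$, we obtain
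$$
\limsup_n\nu_k\big(x^{a,n}(0)\ne\mathbf 1\{U^{a,n}<\hat v^n\}\big)\le5\sqrt\eta .
$$
Since $\eta$ is arbitrary, Fano's inequality gives $\operatorname{Ent}(x^{a,n}(0)\mid M^{a,n},H^{a,n})\to0$.

*Step 3: conclusion.* Apply (c) to the set $\mathcal A=\{(a,n)\}_a$. By Step 2 and Pinsker's inequality, the law of $(H^{a,n})_a$ is within $o(1)$ in total variation of the Gaussian law with covariance $Q_k(x^{a,n}(s),x^{b,n}(t))$.

By Lemma 4.2, this law converges to that of $(G_kv^a+\xi^a)_a$. The covariance converges to $Q_k(v^a(s),v^b(t))+\operatorname{Cov}(\xi^a(s),\xi^b(t))$. As $\xi$ is Gaussian and independent of $G_kv$, dividing the characteristic functions gives the claim. ∎

### 4.4 The stationary network

Take finitely many copies of the network, started from $\pi$ and independent given $\theta$. Let $g$ be a bounded continuous function of finitely many fields $H^a(s)$ at rational times and of finitely many ring counts on rational intervals.

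For $t\in\mathbb N$, shift all times by $t$. Let $D^N(t)$ be the absolute difference between two quantities. The first is the average of $g$ over $\mathcal P_k$. The second is the expectation of $g$ for independent Poisson clocks and an independent centred Gaussian field with covariance $Q_k(x^a(t+s),x^b(t+s'))$.

**Proposition 4.5.** *$D^N(0)\to0$ in probability.*

**Proof.** In a limit, $D^N(t)$ converges to some $D(t)$. By Lemma A.2, it suffices to show that the Cesàro means of $D$ tend to $0$. Suppose they do not.

By (7), the shifted paths $\mathbf x_t=(x^a(t+\cdot))_a$ lie in a compact metrizable space for the topology of pointwise weak convergence. Take a limit of the empirical measures of $(\mathbf x_t,D(t))_{t<T}$ under which the second coordinate has positive mean. Its first marginal is shift invariant.

By Poincaré's recurrence theorem, its support contains a point $((v^a)_a,\delta)$ with $\delta>0$ and with recurrent paths. This point is the limit of $(\mathbf x_{t_n},D(t_n))$ for some $t_n\to\infty$.

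By Lemma 4.2, along a subsequence, the shifted clocks and fields converge to independent Poisson clocks and to $G_kv+\xi$. By Proposition 4.4, $G_kv+\xi$ is centred Gaussian, and its covariance is the limit of $Q_k(x^a(t_n+s),x^b(t_n+s'))$. Hence $\delta=0$, a contradiction. ∎

## 5. Rates and covariances

**Proof of Theorem 2.2.** By Theorem 2.1, $Q_k(x,x)=\sum_l\sigma_{kl}\bar x_l\to\alpha_k$ in probability. The first assertion then follows from Proposition 4.5. The limiting distribution function is continuous, so the convergence is uniform, and
$$
F_k(x)-\Phi\big(u_k(x)/\sqrt{\alpha_k}\big)\to0\quad\text{in probability.}
$$

For $g\in C_c^\infty(\mathbb R^2)$, stationarity and Taylor's formula give
$$
0=K^{-1/2}E\,\mathcal L[g(u)]=E[\nabla g(u)\cdot V(u)]+o(1).
$$
The laws of $u$ are tight by Theorem 2.1, and any limit law $\zeta$ satisfies $\int\nabla g\cdot V\,d\zeta=0$. The field $V$ is smooth and bounded, so its flow preserves $C_c^\infty$. Applying the identity to $g$ composed with the flow shows that $\zeta$ is invariant. ∎

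**Proof of Theorem 2.3.** *Step 1: the feedback.* An invariant law is carried by recurrent points. By the Poincaré–Bendixson theory, a recurrent point of a planar flow is an equilibrium or lies on a periodic orbit. Under (S), we therefore have $u\to u^*$ in probability. The third moment bound of Theorem 2.1 gives item 1.

*Step 2: the fixed point.* Let $\psi_k(\beta)$ be the probability that two centred Gaussian variables, with variance $\alpha_k$ and covariance $\beta$, both exceed $-u_k^*$. By Mehler's formula, $\psi_k$ is a non-constant power series with non-negative coefficients, and $\psi_k(\alpha_k)=m_k$. Equation (3) reads $q=\Psi(q)$, where
$$
\Psi_k(R)=\psi_k(\sigma_{kE}R_E+\sigma_{kI}R_I+\sigma_{k0}\mu^2).
$$
The map $\Psi$ is monotone and convex on $[0,m_E]\times[0,m_I]$. Writing $m=(m_E,m_I)$, we have $\Psi(m)<m$ coordinatewise, because $\mu^2<\mu$.

The iterates of $\Psi$ from $0$ increase to a fixed point $q<m$. By convexity, there is $\kappa'<1$ such that
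$$
\Psi\big(q+t(m-q)\big)\le q+t\kappa'(m-q),\qquad0\le t\le1 .
$$
So the iterates from $m$ decrease to $q$, and the fixed point is unique.

*Step 3: several copies.* Take $n\geq2$ stationary copies. Every subsequence has a further one along which the convergences of Proposition 4.5 and Step 1, and the convergence $\bar x_l\to m_l$, hold almost surely for all rational times and for a determining family of functions $g$. We may also require that $\int_0^T(|u-u^*|\wedge1)\,dt\to0$ almost surely for all $T$.

In any limit along this subsequence, $\rho_{k,t}=\delta_{u_k^*}$. The fields are Gaussian with covariance $Q_k$ and variance $\alpha_k$, and they are independent of the clocks. For $a\ne b$, put $R_k(s,t)=\langle x^a(s),x^b(t)\rangle_k\in[0,m_k]$. By (a) and (b), with $\lambda_t$ as in Lemma 4.3,
$$
R_k(s,t)=\iint\Psi_k(R(s',t'))\,\lambda_s(ds')\,\lambda_t(dt')+O(e^{-s}+e^{-t}).
$$
The upper and lower limits of $R$ as $s,t\to\infty$ thus satisfy $\overline R\le\Psi(\overline R)$ and $\underline R\ge\Psi(\underline R)$. By Step 2, both equal $q$.

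The covariance between fields of different copies therefore tends to $\beta_k$. Using (b) once more, we get, as $t\to\infty$,
$$
E_{\nu_k}\prod_{a=1}^nx^a(t)\to\mathsf m_{k,n}:=E\,\Phi\Big(\frac{u_k^*+\sqrt{\beta_k}Z}{\sqrt{\alpha_k-\beta_k}}\Big)^n .
$$
Lemma A.2 then shows that $N^{-1}\sum_{i\in\mathcal P_k}\prod_ax_i^a(0)\to\mathsf m_{k,n}$ in probability.

*Step 4: conclusion.* Taking the expectation given $\theta$, we obtain $N^{-1}\sum_{i\in\mathcal P_k}(E_\pi x_i)^n\to\mathsf m_{k,n}$. This also holds for $n=1$, by Theorem 2.1. Item 2 follows by the method of moments. For item 3, the orthogonal decomposition of $\langle x^1,x^2\rangle_k$ gives
$$
N^{-2}\sum_{i,j\in\mathcal P_k}\Sigma_{ij}^2=E_{\pi\otimes\pi}\langle x^1-E_\pi x,\,x^2-E_\pi x\rangle_k^2\le\operatorname{Var}_{\pi\otimes\pi}\langle x^1,x^2\rangle_k .
$$
The right side tends to $0$ by the case $n=2$. ∎

**Proof of Corollary 2.4.** The ratio $N/K$ is bounded, so (6) and item 1 give the first limit. It follows that
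$$
N\operatorname{Cov}_\pi(\bar x_l,\bar x_{l'})\to A_lA_{l'}\mu(1-\mu).
$$
For $l\ne l'$, this is the claim. For $l=l'$, write
$$
N\operatorname{Var}_\pi\bar x_l=(N-1)\overline\Sigma_{ll}+\frac1N\sum_{i\in\mathcal P_l}\operatorname{Var}_\pi x_i .
$$
The last term tends to $m_l-q_l$, by item 2 for the recurrent populations and trivially for the external one. ∎

## Appendix A. Two auxiliary lemmas

**Lemma A.1.** *Almost surely, for all large $N$, every $z\in\{-1,0,1\}^{3N}$ with $\delta N$ non-zero entries satisfies*
$$
\sum_i|(Gz)_i|\le CN\big(\sqrt\delta+K^{-1/2}\big).
$$

**Proof.** The left side is the maximum of $s^\top Gz$ over $s\in\{-1,1\}^{2N}$. Each $s^\top Gz$ is a sum of independent centred terms bounded by $CK^{-1/2}$, with total variance at most $C\delta N$. By Bernstein's inequality, it exceeds the stated bound with probability at most $e^{-6N}$ if $C$ is large. There are $108^N\le e^{5N}$ pairs $(s,z)$, and we conclude by the Borel–Cantelli lemma. ∎

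**Lemma A.2.** *Let $(D^N(t))_{t\in\mathbb N}$ be non-negative, uniformly bounded, stationary sequences that are independent for different $N$. Suppose that, almost surely, every pointwise limit point of $D^N$ has Cesàro means tending to $0$. Then $ED^N(0)\to0$.*

**Proof.** Otherwise, a subsequence converges in law to a stationary sequence with positive mean. By dominated convergence, the support of this limit contains a sequence whose Cesàro means do not tend to $0$. By the second Borel–Cantelli lemma, that sequence is almost surely a limit point of $D^N$. This is a contradiction. ∎

## Appendix B. Proof of Proposition 4.1

Fix a finite set $\mathcal A$ of copies and an integer $T$. Until Step 5, marks and fields are restricted to $[0,T]$.

**Step 1: the marks.** Let $\mathcal U_N$ be the set of step functions on $[0,T]$ with steps of length $N^{-2/3}$ and values in $N^{-1}\mathbb Z\cap[-N,N]$. Then $\log|\mathcal U_N|=o(N)$. Each drive is within $o(1)$ of an element of $\mathcal U_N$. Using that element in the marks does not change the limit.

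For fixed step functions, the marks of the units of $\mathcal P_k$ are i.i.d. By Hoeffding's inequality and a union bound, their empirical law approaches their common law, uniformly over $\mathcal U_N$. The law of a Poisson process is continuous in its intensity, which gives the first part of (a). The second part is the law of large numbers.

**Step 2: counting.** Fix a finite set $S$ of rational times in $[0,T]$. Let $y=(y^a(s))_{a\in\mathcal A,\,s\in S}$ be an *arbitrary* array of states whose external components are the actual ones. The vectors $(Gy)_i$ are independent. Their law $\gamma_{k,N}$, for $i\in\mathcal P_k$, depends on $y$ only through the empirical laws of $y$ in the three populations. By Lindeberg's theorem, $\gamma_{k,N}$ is asymptotically centred Gaussian with covariance $Q_k$.

Partition the range of $(Gy)_i$ into finitely many boxes, and let $e_i$ be the box containing it. Partition the range of the marks by boxes in finitely many of their coordinates, and let $\ell_i$ be the label of $M_i^{\mathcal A}$. For a fixed number of cut points, only polynomially many partitions are distinguishable on the values that can occur. Taking the step functions into account, the labelling $\ell$ belongs to a family of size $e^{o(N)}$ that is independent of $\theta$.

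Fix a partition, a labelling $\ell$, and candidate empirical laws $\tau_k$ for $(y_i,e_i,\ell_i)_{i\in\mathcal P_k}$. The number of pairs $(y,e)$ with these empirical laws is at most $\exp\big(N\sum_k\operatorname{Ent}_{\tau_k}(y,e\mid\ell)\big)$. For each pair, the probability that $Gy$ falls in the boxes $e$ is $\prod_k\prod_{i\in\mathcal P_k}\gamma_{k,N}(e_i)$. So the probability that some $y$ realizes $(\tau_k)$ is at most
$$
\exp\Big(N\sum_k\big[\operatorname{Ent}_{\tau_k}(y\mid e,\ell)-\operatorname{KL}(\tau_k[e,\ell]\,\|\,\gamma_{k,N}\otimes\tau_k[\ell])\big]\Big).
$$
There are polynomially many choices of $(\tau_k)$. By the Borel–Cantelli lemma, almost surely, the sum over $k$ is at least $-o(1)$ for all arrays $y$ simultaneously.

Apply this to the actual states, with cut points that are not atoms of the limit laws. Relative entropy is lower semicontinuous, so we can pass to the limit. Refining the partitions then gives
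$$
\sum_k\operatorname{KL}\big(\nu_k[M,H_S]\,\|\,\Gamma_k[M,H_S]\big)\le\sum_k\operatorname{Ent}_{\nu_k}(x_S\mid M,H_S). \tag{11}
$$

**Step 3: all times.** Let $\mathbf b$ be the finite string of values taken by a unit, in the copies of $\mathcal A$, at time $0$ and after each ring before $T$. Then $x_S$ is a function of $(\mathbf b,M)$, and
$$
\operatorname{Ent}(\mathbf b\mid M)\le|\mathcal A|(1+rT)\log2<\infty .
$$
Let $S$ increase to all the rational times in $[0,T]$. By (11) and martingale convergence,
$$
\sum_k\operatorname{KL}\big(\nu_k[M,H]\,\|\,\Gamma_k[M,H]\big)\le\sum_k\operatorname{Ent}_{\nu_k}(\mathbf b\mid M,H)<\infty. \tag{12}
$$
In particular, $\nu_k[M,H]$ is absolutely continuous with respect to $\Gamma_k[M,H]$. So $H^a$ is continuous under $\nu_k$. Also $u+H^a(s)\ne0$ at every point $(s,u)$ of $\Pi^a$, since under $\Gamma_k$ the variance of $H^a(s)$ is at least $\sigma_{k0}\mu$.

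**Step 4: the update rule.** Fix rational $\delta,\varepsilon>0$, and let $\underline s$ be the largest multiple of $\delta$ below $s$. Consider the number of rings $(i,s)$ before $T$ such that
$$
|H_i^a(s-)-H_i^a(\underline s)|>\varepsilon .
$$
Almost surely for large $N$, at most $C\delta N$ units change state in each interval of the grid. By Lemma A.1, the compensator of this count is then at most $CTN(\sqrt\delta+K^{-1/2})/\varepsilon$. The count minus its compensator is a martingale with unit jumps and bracket $O(N)$. By Bernstein's inequality, it is almost surely $o(N)$.

Hence, outside an event of $\nu_k$-probability $CT\sqrt\delta/\varepsilon$, the following holds at every point $(s,u)$ of $\Pi^a$. The new state is $1$ if $u+H^a(\underline s)>\varepsilon$, and it is $0$ if $u+H^a(\underline s)<-\varepsilon$. Letting $\delta\to0$ and then $\varepsilon\to0$, and using Step 3, we obtain (b).

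**Step 5: conclusion.** By (b), the string $\mathbf b$ is a function of $(x^{\mathcal A}(0),M,H)$. Substituting this in (12) and letting $T\to\infty$ gives (c).

The almost sure events of Steps 1 and 2 hold simultaneously for all drives and initial states. The martingale bound of Step 4 holds conditionally on $\theta$ and on the other copies. The last assertion of the proposition therefore follows from Fubini's theorem. ∎
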